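\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathcal M}
\newcommand{\wt}{\widetilde}
\newcommand{\ba}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\title{Counting vacua of the D2--D2--D2--D6 quiver}
\author{Claude}
\date{Autonomous unpublished manuscript}

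\begin{document}

\begin{abstract}
Given four positive integers, Chowdhury, Garavuso, Mondal and Sen define
a space of vacua as the critical locus of a cubic potential on a space of
quiver representations. On the basis of U-duality they conjecture that its
Euler characteristic is a Fourier coefficient of a weak Jacobi form,
depending only on the product of the four integers. We disprove this
conjecture. For charges $(1,1,m,n)$ with $m,n$ coprime and generic
couplings, we show that there are finitely many vacua, and we bound their
number explicitly. The main step encodes a vacuum by a factorization of a
rational function of one variable. Our bound is smaller than the predicted
number for $(1,1,4,5)$, and it is exponentially smaller for all large
coprime $m<n\le 3m$.
\end{abstract}

\maketitle

\section*{Introduction}

Let $N=(N_1,N_2,N_3,N_4)$ be a vector of positive integers. The
\emph{D2--D2--D2--D6 quiver} has four vertices, three loops at each vertex,
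and one arrow in each direction between any two vertices. Its
representations of dimension $N$ carry a cubic potential $W$, which depends
on six complex couplings (see \S\ref{subsec:potential}). The \emph{space of
vacua} is
\[
\M(N)=\{dW=0\}\Big/\Big(\C^6\times\prod_k\GL_{N_k}\Big),
\]
where $\C^6$ acts by adding scalars to the loops. Chowdhury, Garavuso,
Mondal and Sen \cite{CGMS1,CGMS2} introduced this space to count the
microstates of supersymmetric black holes in type IIA string theory on a
six-torus, using only D-branes.

The index of these black holes is known in a different duality frame
\cite{MMS,SSY,Sen}. For pairwise coprime charges it equals
$d(N_1N_2N_3N_4)$, where
\[
\sum_{k\ge0}d(k)\,q^k
=\frac{2\sum_{j\ge0}q^{j^2+j}}{\prod_{j\ge1}(1-q^j)^6}
=2+12q+56q^2+208q^3+684q^4+\cdots.
\]
This led to the conjecture \cite[(5.11)]{CGMS1} that, for generic couplings,
\[
\chi(\M(N))=d(N_1N_2N_3N_4).
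\]
The same authors expect $\M(N)$ to be finite, because the microstates
should carry no angular momentum. The vacua for $N=(1,1,1,k)$ were
enumerated for $k=1$ in \cite{CGMS1}, for $k=2,3$ in \cite{CGMS2} and for
$k=4$ in \cite{CM}, and in each case their number is $d(k)$. As far as we
know, every test so far has had three charges equal to one.

In this paper we study the charges $(1,1,m,n)$ with $m$ and $n$ coprime. We
prove (Theorem~\ref{thm:main}) that $\M(1,1,m,n)$ is finite for generic
couplings, and that it has at most $B(m,n)$ points. Here $B(m,n)$ is an
explicit finite sum, one of whose terms is
\[
\binom{2m+2n}{m+n}\,\frac{2^{m+n-1}\,(m+n-1)!}{m!\,n!}.
\]
There are no other terms when $m,n\le3$. In particular $B(1,1)=12$, so the
bound is attained in the first case.

It follows that the conjecture is false (Corollary~\ref{cor:false}).
Explicitly,
\[
\chi(\M(1,1,4,5))\le 174\,431\,648<200\,843\,376=d(20).
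\]
For large charges the discrepancy is already visible in the leading term of
the entropy. We have $\log d(mn)\sim2\pi\sqrt{mn}$, whereas
\[
\chi(\M(1,1,m,n))\le 2\exp\left(0.98\cdot2\pi\sqrt{mn}\right)
\qquad\text{for } m\le n\le 3m.
\]

The proof starts from the resolvents of two of the loops, of sizes $m$
and~$n$. Let $z_j$ run over their eigenvalues. Two rational functions $F,G$
built from these resolvents satisfy an identity of the form
\[
F(z)\,G(z)=c+\sum_j\frac{\rho_j}{(z-z_j)^2},
\]
where the constants $\rho_j$ depend only on the couplings and the
multiplicities (Proposition~\ref{prop:factor}). The two spectra and this
factorization determine the vacuum (Proposition~\ref{prop:reconstruct}).
The points $z_j$ are in equilibrium under certain inverse square forces,
and we bound the number of equilibria by B\'ezout's theorem on the
reciprocal plane of the braid arrangement. We do not assume that the loops
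are diagonalizable.

Several ingredients are familiar from integrable systems. Some of our
equations define Calogero--Moser spaces \cite{KKS,Wilson}. The description
of rational solutions by equilibria of their poles goes back to \cite{AMM},
and the passage between critical points and polynomial identities is
standard in the Bethe ansatz \cite{MV}. In Appendix~\ref{app:split} we
separate multiple eigenvalues using the logarithmic interaction of
Stieltjes \cite[\S6.7]{Szego}.

\section{The quiver and its vacua}

We work over $\C$ throughout.

\subsection{The potential}\label{subsec:potential}

Let $V_k$ be a vector space of dimension $N_k$. A representation of the
quiver consists of endomorphisms $\Phi^{(k)}_1,\Phi^{(k)}_2,\Phi^{(k)}_3$
of each $V_k$, and maps $Z_{kl}\colon V_l\to V_k$ for $k\ne l$. Put
$I=Z_{41}+Z_{42}+Z_{43}$, and for $l=1,2,3$ put
\[
A_l=\sum_{k\le3}\Phi_l^{(k)}+\sum_{k\le3,\ k\ne l}Z_{kl}
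\ \in\End(V_1\oplus V_2\oplus V_3).
\]
For a pair $k<l$, let $j=j(k,l)\in\{1,2,3\}$ be the index for which
$\{k,l\}$ is either $\{j,4\}$ or its complement. The potential with
couplings $c_{kl}\in\C$ is
\begin{equation}\label{eq:W}
\begin{split}
W={}&\Tr A_1[A_2,A_3]-\Tr\Phi^{(4)}_1[\Phi^{(4)}_2,\Phi^{(4)}_3]
+\sum_{l=1}^3\Tr Z_{l4}\big(IA_l-\Phi_l^{(4)}I\big)\\
&+\sum_{k<l}c_{kl}\big(N_l\Tr\Phi_j^{(k)}-N_k\Tr\Phi_j^{(l)}\big).
\end{split}
\end{equation}
It is invariant under $\prod_k\GL(V_k)$. For each pair $k<l$, it is also
invariant under adding the same scalar to $\Phi_j^{(k)}$ and
$\Phi_j^{(l)}$; we call these six symmetries \emph{translations}.

\begin{definition}
A \emph{vacuum} is a critical point of $W$. We write $\M(N)$ for the space
of vacua modulo $\prod_k\GL(V_k)$ and translations.
\end{definition}

\begin{remark}
Changing the signs of $Z_{13}$, $\Phi_3^{(1)}$, $\Phi_3^{(2)}$,
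$\Phi_1^{(2)}$ and $\Phi_1^{(3)}$ turns $W$ into the superpotential of
\cite{CGMS2}, up to an overall factor and the signs of the couplings. That
paper corrects some relative signs in the earlier version
\cite[\S5]{CGMS1}. Our arguments use the corrected signs.
\end{remark}

\begin{remark}
No stability condition is needed when the $c_{kl}$ are non-zero and $N$ is
primitive. Indeed, restrict the equations
$\partial W/\partial\Phi_j^{(k)}=0$ and $\partial W/\partial\Phi_j^{(l)}=0$
to a subrepresentation of dimension $N'$, and add their traces. This gives
$c_{kl}(N_lN'_k-N_kN'_l)=0$. Hence every vacuum is a simple representation.
\end{remark}

\subsection{The U-duality prediction}

Let $\hat c(4k-l^2)$ be the coefficient of $q^ky^l$ in the weak Jacobi form
$-\vartheta_1^2/\eta^6$ of weight $-2$ and index $1$. The numbers of the
introduction are $d(k)=-\hat c(4k)$. Thus
\begin{equation}\label{eq:d}
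d(k)=2\sum_{j\ge0}p_6(k-j^2-j),\qquad
\sum_kp_6(k)\,q^k=\prod_{j\ge1}(1-q^j)^{-6}.
\end{equation}

\begin{conjecture}[{\cite[(5.11)]{CGMS1}}]\label{conj}
If the $N_k$ are pairwise coprime and the couplings are generic, then
$\chi(\M(N))=d(N_1N_2N_3N_4)$.
\end{conjecture}

The coprimality assumption in \cite{CGMS1} is weaker, and the version above
is a special case. When $\M(N)$ is finite, $\chi(\M(N))$ is its number of
points.

\subsection{Two vertices of dimension one}

From now on $N=(1,1,m,n)$ with $\gcd(m,n)=1$. We use five of the
translations to make all loops at the first two vertices zero, except for
$u=\Phi_3^{(2)}$. We rename the other variables as follows:
\begin{align*}
(X,Y,\Phi)&=(\Phi^{(3)}_1,\Phi^{(3)}_2,\Phi^{(3)}_3),&
(\wt X,\wt Y,\wt\Phi)&=(\Phi^{(4)}_2,-\Phi^{(4)}_1,\Phi^{(4)}_3),\\
(a,b)&=(Z_{31},Z_{32}),&(\wt a,\wt b)&=(Z_{41},Z_{42}),\\
(a^*,b^*)&=(Z_{13},Z_{23}),&(\wt a^*,\wt b^*)&=(Z_{14},Z_{24}),\\
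(p,p^*)&=(Z_{21},Z_{12}),&(U,\wt U)&=(Z_{34},-Z_{43}).
\end{align*}
So $a,b$ are vectors in $V_3$, the symbols $a^*,b^*$ denote independent
covectors, and $p,p^*$ are scalars. We write the couplings as
\[
(c,\gamma,\alpha,\beta,\wt\alpha,\wt\beta)
=(c_{12},c_{34},-c_{13},c_{23},-c_{14},-c_{24}).
\]
Let $\sigma$ be the substitution which exchanges each symbol with its tilde
version, exchanges $m$ and $n$, and changes the signs of $p^*$ and $c$.
Expanding \eqref{eq:W} gives $W=W_+-\sigma(W_+)+u(pp^*-c)$, where
\begin{align*}
W_+={}&\Tr X[Y,\Phi]-\Tr\Phi U\wt U+b^*Xb-a^*Ya+a^*U\wt a+b^*U\wt b\\
&+p^*\,b^*a-p\,a^*b+\Tr(\alpha Y-\beta X+n\gamma\Phi).
\end{align*}
Hence a vacuum satisfies the equations
\begin{gather}
[\Phi,X]=aa^*-\alpha,\qquad[\Phi,Y]=bb^*-\beta,\label{eq:CM}\\
\Phi U-U\wt\Phi=-a\wt a^*-b\wt b^*,\label{eq:syl}\\
Ya=U\wt a-pb,\qquad Xb=-U\wt b-p^*a,\label{eq:vec}\\
a^*Y=p^*b^*-\wt a^*\wt U,\qquad b^*X=pa^*+\wt b^*\wt U,\label{eq:covec}\\
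[X,Y]=U\wt U-n\gamma,\label{eq:moment}\\
pp^*=c,\qquad up+b^*a+\wt b^*\wt a=0,\label{eq:scalar}
\end{gather}
together with their images under $\sigma$.

\begin{definition}\label{def:generic}
The couplings are \emph{generic} if each of the two lists
\[
c,\ \gamma\qquad\text{and}\qquad
\alpha\beta,\ \alpha\wt\alpha,\ \beta\wt\beta,\ \wt\alpha\wt\beta
\]
is linearly independent over $\Q$.
\end{definition}

We assume this from now on. For fixed $m,n$ the proofs exclude only
finitely many linear relations, so the results hold on a non-empty Zariski
open set of couplings.

\section{Vacua as rational functions}

\subsection{The factorization identity}

Fix a vacuum, and let $R=(z-\Phi)^{-1}$. Define rational functions of $z$ by
\[
t=\Tr R,\qquad f=b^*Ra,\qquad g=a^*Rb,\qquad\ba=Ra,\qquad\bb=Rb,
\]
and define $\wt R,\wt t,\wt f,\wt g,\wt\ba,\wt\bb$ in the same way on
$V_4$. A prime denotes $d/dz$, so $R'=-R^2$. From \eqref{eq:CM} we get
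\begin{equation}\label{eq:RX}
[R,X]=Raa^*R+\alpha R',\qquad[R,Y]=Rbb^*R+\beta R'.
\end{equation}
Taking traces and integrating from $z=\infty$ gives
\begin{equation}\label{eq:aRa}
a^*Ra=\alpha t,\qquad b^*Rb=\beta t.
\end{equation}
From \eqref{eq:syl} and its image under $\sigma$ we get
\begin{equation}\label{eq:RU}
RU=U\wt R-R(a\wt a^*+b\wt b^*)\wt R,\qquad
\wt UR=\wt R\wt U+\wt R(\wt aa^*+\wt bb^*)R.
\end{equation}
Finally, put
\[
F=p+f+\wt f,\qquad G=p^*+g-\wt g.
\]
Note that $\sigma(F)=F$ and $\sigma(G)=-G$.

\begin{proposition}\label{prop:factor}
We have
\begin{equation}\label{eq:FG}
FG=Q,\qquad\text{where}\quad Q=c-\alpha\beta\,t'+\wt\alpha\wt\beta\,\wt t'.
\end{equation}
Moreover,
\begin{equation}\label{eq:ODE}
\begin{aligned}
\beta\ba'+\wt\alpha\wt t\,\ba+F\bb&=U\wt\ba-Y\ba,\\
\alpha\bb'-\wt\beta\wt t\,\bb+G\ba&=-U\wt\bb-X\bb.
\end{aligned}
\end{equation}
\end{proposition}

\begin{proof}
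Evaluate $a^*[R,Y]a$ once by \eqref{eq:RX} and once by \eqref{eq:vec} and
\eqref{eq:covec}. The result, and its image under $\sigma$, are
\begin{align*}
fg+pg+p^*f+\alpha\beta t'&=a^*RU\wt a+\wt a^*\wt URa,\\
\wt f\wt g+p\wt g-p^*\wt f+\wt\alpha\wt\beta\wt t'
&=a^*U\wt R\wt a+\wt a^*\wt R\wt Ua.
\end{align*}
By \eqref{eq:RU}, the difference of the right hand sides is
$f\wt g-\wt fg$. Therefore
\[
(f+\wt f)(g-\wt g)+p(g-\wt g)+p^*(f+\wt f)
=-\alpha\beta t'+\wt\alpha\wt\beta\wt t'.
\]
Adding $pp^*=c$ gives \eqref{eq:FG}.

Next, \eqref{eq:vec} and \eqref{eq:RX} give
\[
Y\ba=RU\wt a-(p+f)\bb-\beta\ba',\qquad
X\bb=-RU\wt b-(p^*+g)\ba-\alpha\bb'.
\]
By \eqref{eq:RU} we have $RU\wt a=U\wt\ba-\wt\alpha\wt t\,\ba-\wt f\,\bb$
and $RU\wt b=U\wt\bb-\wt g\,\ba-\wt\beta\wt t\,\bb$. Substituting these
gives \eqref{eq:ODE}.
\end{proof}

\subsection{Local structure at an eigenvalue}

\begin{proposition}\label{prop:local}
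The operators $\Phi$ and $\wt\Phi$ have no common eigenvalue. For an
eigenvalue $\zeta$ of either one, there are integers $k,l\ge1$ such that
$\zeta$ has multiplicity $kl$ and
\[
\ord_\zeta F=-1-(k-l),\qquad\ord_\zeta G=-1+(k-l).
\]
\end{proposition}

\begin{proof}
We may take $\zeta=0$. Let $\mu$ and $\nu$ be its multiplicities for $\Phi$
and $\wt\Phi$. Then $Q$ has a double pole at $0$, with leading coefficient
$\rho=\alpha\beta\mu-\wt\alpha\wt\beta\nu\ne0$. So for some integer
$\delta$,
\[
F=F_0z^{-1-\delta}+\cdots,\qquad G=G_0z^{-1+\delta}+\cdots,\qquad
F_0G_0=\rho.
\]
Let $k$ be the least integer such that, with $l=k-\delta$, the functions
$z^k\ba$, $z^l\bb$, $z^k\wt\ba$, $z^l\wt\bb$ are all regular at $0$. Their
values $a_0,b_0,\wt a_0,\wt b_0$ at $0$ are not all zero. One of $t,\wt t$
has a pole at $0$, so \eqref{eq:aRa} shows that $k,l\ge1$.

After applying $\sigma$ if necessary, we may assume that
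$(a_0,b_0)\ne(0,0)$. The coefficients of $z^{-k-1}$ and $z^{-l-1}$ in the
two equations \eqref{eq:ODE} give
\[
(\beta k-\wt\alpha\nu)\,a_0=F_0b_0,\qquad
(\alpha l+\wt\beta\nu)\,b_0=G_0a_0.
\]
Hence $(\beta k-\wt\alpha\nu)(\alpha l+\wt\beta\nu)=\rho$, that is,
\[
(kl-\mu)\,\alpha\beta-l\nu\,\alpha\wt\alpha+k\nu\,\beta\wt\beta
+(\nu-\nu^2)\,\wt\alpha\wt\beta=0.
\]
Since the couplings are generic, $\nu=0$ and $\mu=kl$.
\end{proof}

\subsection{The residue condition}

We have not yet used equation \eqref{eq:moment}. Put
$\kappa=\alpha\wt\alpha+\beta\wt\beta$.

\begin{proposition}\label{prop:residue}
All residues of the rational function
\begin{equation}\label{eq:omega}
\omega=FG'-\kappa\,t\,\wt t'+\gamma\,(nt-m\wt t)
\end{equation}
vanish.
\end{proposition}

\begin{proof}
We have $\sigma(\omega)=-\omega-\kappa(t\wt t)'$, so it is enough to treat
an eigenvalue $\zeta$ of $\Phi$. By Proposition~\ref{prop:local}, $\wt R$
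is regular at $\zeta$. Write $\equiv$ for equality of residues at $\zeta$.
Multiplying \eqref{eq:RU} by $\wt R$ gives
\[
RU\wt R\equiv R(a\wt a^*+b\wt b^*)\wt R',\qquad
\wt R\wt UR\equiv-\wt R'(\wt aa^*+\wt bb^*)R.
\]
Derivatives have no residues. So \eqref{eq:RX} and the first equation of
\eqref{eq:ODE} give
\begin{align*}
\Tr R[X,Y]=\Tr[R,X]Y&\equiv a^*RY\ba\\
&\equiv a^*RU\wt R\wt a+\alpha\wt\alpha\,t'\wt t+Fg'
\equiv g\wt f'+Fg'.
\end{align*}
On the other hand, by \eqref{eq:RU},
\[
\Tr RU\wt U\equiv-\wt a^*\wt R\wt URa-\wt b^*\wt R\wt URb
\equiv\kappa\,t\,\wt t'+f\wt g'+g\wt f'.
\]
Equation \eqref{eq:moment} now yields
$Fg'-f\wt g'-\kappa t\wt t'+n\gamma t\equiv0$. Since
$f\wt g'\equiv F\wt g'$ and $\wt t\equiv0$, this says that $\omega\equiv0$.
\end{proof}

\subsection{Recovering the vacuum}

\begin{proposition}\label{prop:reconstruct}
A vacuum is determined, up to the action of $\GL(V_3)\times\GL(V_4)$, by
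the functions $t$, $\wt t$ and $F$.
\end{proposition}

\begin{proof}
Call a quantity \emph{known} if it is determined by $t,\wt t,F$. The
characteristic polynomials of $\Phi$ and $\wt\Phi$ are known, and so is
$G=Q/F$. The two spectra are disjoint, so partial fractions show that
$p,p^*,f,\wt f,g,\wt g$ are known. Summing the residues of \eqref{eq:RU}
over the eigenvalues $\zeta$ of $\Phi$ gives
\begin{equation}\label{eq:U}
U=-\sum_\zeta\Res_\zeta R(a\wt a^*+b\wt b^*)\wt R,\qquad
\wt U=\sum_\zeta\Res_\zeta\wt R(\wt aa^*+\wt bb^*)R.
\end{equation}
The operators $T=\wt t(\Phi)$, $T_1=p+\wt f(\Phi)$ and
$T_2=p^*-\wt g(\Phi)$ are known polynomials in $\Phi$. By \eqref{eq:U},
equations \eqref{eq:vec} and \eqref{eq:covec} become
\begin{equation}\label{eq:ends}
\begin{aligned}
Ya&=-\wt\alpha Ta-T_1b,&\qquad a^*Y&=-\wt\alpha a^*T+b^*T_2,\\
Xb&=\wt\beta Tb-T_2a,&b^*X&=\wt\beta b^*T+a^*T_1.
\end{aligned}
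\end{equation}
Also, by \eqref{eq:moment} and \eqref{eq:U}, the commutator $[X,Y]$ is a
known linear combination of the identity and the operators
$\Phi^ixy^*\Phi^j$ with $x,y\in\{a,b\}$.

We claim that $x^*wy$ is known for every word $w$ in $\Phi,Y$ and all
$x,y\in\{a,b\}$. We use induction on the number $h$ of letters $Y$ in $w$.
For $h=0$ these numbers are the coefficients of $\alpha t,\beta t,f,g$ at
infinity. Let $h\ge1$. By \eqref{eq:CM} and induction, permuting the
letters of $w$ changes $x^*wy$ by a known amount. If $x=a$ or $y=a$, we
move a letter $Y$ to that end of the word and apply \eqref{eq:ends}.

It remains to treat $b^*\Phi^iY^hb$. Consider
\[
\lambda=b^*[X,\Phi^{i+1}Y^h]\,b.
\]
Substitute for $b^*X$ and $Xb$ from \eqref{eq:ends}. The two terms
containing $T$ cancel up to a known amount, and the other two involve $a$
or $a^*$. So $\lambda$ is known. Now expand the commutator by the Leibniz
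rule instead, using $[X,\Phi]=\alpha-aa^*$ and the description of $[X,Y]$
above. This expresses $\lambda$ as $(i+1)\alpha\,b^*\Phi^iY^hb$ plus known
terms, which proves the claim.

The vector $b$ generates $V_3$ under $\Phi,Y$. Indeed, $[\Phi,Y]=-\beta$ on
the quotient by the subspace it generates, and taking the trace shows that
this quotient is zero. Likewise $b^*$ generates $V_3^*$. Therefore the
numbers $b^*wb$ determine all linear relations among the vectors $wb$, and
so they determine $(V_3,\Phi,Y,b,b^*)$ up to isomorphism. The numbers
$b^*wa$ and $a^*wb$ then determine $a$ and $a^*$. The operator $X$ is
determined by $Xb$, $[X,\Phi]$ and $[X,Y]$. The same argument applies to
$V_4$. Finally $U,\wt U$ are given by \eqref{eq:U}, and $u$ by
\eqref{eq:scalar}.
\end{proof}

\section{The number of vacua}

\subsection{Configurations and equilibria}

The previous section leads to the following definitions.

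\begin{definition}
A \emph{type} is a list of \emph{particles} $j=1,\dots,r$. Each particle
has a \emph{shape} $(k_j,l_j)$, which is a pair of positive integers, and a
\emph{charge} $(m_j,n_j)$, which is either $(k_jl_j,0)$ or $(0,k_jl_j)$.
The charges must add up to $(m,n)$. We put
\[
s_j=1+k_j-l_j,\qquad s=\sum_js_j,\qquad
\rho_j=\alpha\beta m_j-\wt\alpha\wt\beta n_j\ne0.
\]
\end{definition}

Given distinct points $z_1,\dots,z_r\in\C$, let
\[
t=\sum_j\frac{m_j}{z-z_j},\qquad\wt t=\sum_j\frac{n_j}{z-z_j},\qquad
Q=c+\sum_j\frac{\rho_j}{(z-z_j)^2}.
\]
This agrees with the definition of $Q$ in \eqref{eq:FG}.

\begin{definition}
A \emph{configuration} of a given type consists of distinct points $z_j$
with $\sum_j(m_j+n_j)z_j=0$, and a factorization $Q=FG$ into rational
functions with no poles outside the $z_j$, such that
\[
F(\infty)=1,\qquad\ord_{z_j}F=-s_j.
\]
The \emph{force} on the $j$th particle is $E_j=\Res_{z_j}\omega$, with
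$\omega$ as in \eqref{eq:omega}. For $\eps\in\C$, the configuration is an
\emph{$\eps$-equilibrium} if
\begin{equation}\label{eq:equil}
E_j+\eps\sum_{i\ne j}\frac1{z_j-z_i}=0\qquad\text{for all }j.
\end{equation}
An \emph{equilibrium} is a $0$-equilibrium.
\end{definition}

Up to the numbering of the particles, a configuration and its type are
determined by $(t,\wt t,F)$. We can normalize any vacuum so that $p=1$ and
$\Tr\Phi+\Tr\wt\Phi=0$, using $\GL(V_1)$ and the remaining translation. So
Propositions \ref{prop:factor}--\ref{prop:reconstruct} have the following
consequence.

\begin{corollary}\label{cor:inject}
The set $\M(1,1,m,n)$ injects into the set of equilibria of all types,
taken up to the numbering of the particles.\qed
\end{corollary}

We will need the forces explicitly. The function $Q$ has $2r$ zeros,
counted with multiplicity. Away from the $z_j$, the function $F$ has $s$
zeros $w_1,\dots,w_s$. They are among the zeros of $Q$, so
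\begin{equation}\label{eq:w}
\sum_j\frac{\rho_j}{(w_h-z_j)^2}=-c\qquad\text{for all }h.
\end{equation}
Now $FG'=Q'-QF'/F$, and
$F'/F=\sum_h(z-w_h)^{-1}-\sum_js_j(z-z_j)^{-1}$. Taking residues, we find
\begin{equation}\label{eq:force}
E_j=\sum_{h}\frac{\rho_j}{(z_j-w_h)^2}
+\sum_{i\ne j}\frac{\theta_{ji}}{(z_j-z_i)^2}+cs_j+\gamma(nm_j-mn_j),
\end{equation}
where
\[
\theta_{ji}=s_j\rho_i-s_i\rho_j+\kappa(m_jn_i-m_in_j)=-\theta_{ij}.
\]

\subsection{Equilibria of a fixed type}

\begin{lemma}\label{lem:finite}
For each type and each $\eps\in\C$, there are only finitely many
$\eps$-equilibria.
\end{lemma}

\begin{proof}
The points $(z_1,\dots,z_r)$ which occur form a constructible subset of
$\C^r$, and each of them admits finitely many factorizations. It therefore
suffices to show that this subset is bounded.

Suppose that it is not. Then there is a sequence of $\eps$-equilibria along
which some $|z_i-z_j|$ tends to infinity. After passing to a subsequence,
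each distance between two of the points $z_j,w_h$ is either bounded or
tends to infinity. This divides the points into clusters. Choose a cluster
$\mathcal C$ which contains some but not all of the $z_j$. Let $(m',n')$ be
its total charge, and let $e$ be the number of $w_h$ in it.

Sum the equations \eqref{eq:equil} over the particles in $\mathcal C$,
using \eqref{eq:force}. The terms which involve two particles of
$\mathcal C$ cancel, by antisymmetry. The terms which involve a point
outside $\mathcal C$ tend to zero. By \eqref{eq:w}, the terms which involve
a given $w_h\in\mathcal C$ have a sum tending to $-c$. In the limit we
obtain
\[
c\Big(\sum_{z_j\in\mathcal C}s_j-e\Big)+\gamma\,(nm'-mn')=0.
\]
Since the couplings are generic, $nm'=mn'$. This is impossible, because $m$
and $n$ are coprime and $0<m'+n'<m+n$.
\end{proof}

To bound the number of equilibria we use two standard facts.
\begin{enumerate}
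\item Let $L$ be an ample, globally generated line bundle on an irreducible
projective variety of dimension $e$. Then the common zero locus of any set
of sections of $L$ has at most $(L^e)$ isolated points. This is a form of
B\'ezout's theorem \cite[\S\S12.2--12.3]{Fulton}.
\item Let $C_r$ be the space of $r$ distinct numbered points of $\C$ modulo
translation. Embed it in $\PP^{\binom r2}$ by the affine coordinates
$x_{ij}=(z_i-z_j)^{-1}$ for $i<j$. Its closure $\mathcal R$ has dimension
$r-1$ and degree $(r-1)!$. Indeed, $\mathcal R$ is the projective cone over
the reciprocal plane of the braid arrangement, and the degree of a
reciprocal plane is the absolute value of the M\"obius invariant of the
arrangement \cite{Terao,PS}.
\end{enumerate}

\begin{proposition}\label{prop:bezout}
For each type and each $\eps\in\C$, the number of $\eps$-equilibria is at
most
\[
\binom{2r}{s}\,2^{r-1}\,(r-1)!.
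\]
\end{proposition}

\begin{proof}
Let $\Gamma$ be the variety of configurations. It parametrizes points of
$C_r$ together with a monic polynomial of degree $s$ which divides the
numerator of $Q$. This numerator has degree $2r$ and leading coefficient
$c$. Its splittings into numbered linear factors form a finite flat cover
of $C_r$, which surjects onto $\Gamma$. Hence every irreducible component
of $\Gamma$ is finite and surjective over $C_r$, and the degrees of the
components add up to at most $\binom{2r}s$.

Put $\|x\|=\max(1,\max_{i<j}|x_{ij}|)$. Let $w$ be a zero of $Q$, and let
$z_j$ be the particle nearest to it. Then $|w-z_i|\ge\frac12|z_j-z_i|$ for
$i\ne j$, so $Q(w)=0$ implies
\[
\frac{|\rho_j|}{|w-z_j|^2}\le|c|+4\sum_{i\ne j}\frac{|\rho_i|}{|z_j-z_i|^2}.
\]
Thus $|w-z_i|^{-1}=O(\|x\|)$ for every $i$. By \eqref{eq:force}, the left
hand sides of \eqref{eq:equil} are regular functions on $\Gamma$ of size
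$O(\|x\|^2)$.

Let $\Gamma_0$ be a component of $\Gamma$, of degree $e$ over $C_r$. Let
$\overline\Gamma_0$ be the normalization of $\mathcal R$ in the function
field of $\Gamma_0$, and let $L$ be the pullback of $\mathcal O(2)$. Then
$L$ is ample and globally generated, and
\[
(L^{r-1})=e\,2^{r-1}(r-1)!.
\]
By the estimate above, the left hand sides of \eqref{eq:equil} define
locally bounded rational sections of $L$. These are regular, since
$\overline\Gamma_0$ is normal. By Lemma~\ref{lem:finite}, every
$\eps$-equilibrium in $\Gamma_0$ lifts to an isolated common zero of these
sections. Now apply B\'ezout's theorem and sum over the components.
\end{proof}

\subsection{The upper bound}

Call a particle \emph{thin} if $k_j=1$ or $l_j=1$, and \emph{thick}
otherwise. Call a type \emph{split} if all of its thin particles have shape
$(1,1)$. The next proposition allows us to count split types only. It is
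proved in Appendix~\ref{app:split}.

\begin{proposition}\label{prop:split}
Given an equilibrium, there is for every small $\eps\ne0$ an
$\eps$-equilibrium of split type, whose functions $t,\wt t,F$ converge to
those of the given equilibrium as $\eps\to0$.
\end{proposition}

\begin{definition}
Let
\[
B(m,n)=\sum\binom{2r}{s}\frac{2^{r-1}(r-1)!}{|\mathrm{Aut}|}.
\]
The sum runs over split types up to numbering, and $\mathrm{Aut}$ is the
group of permutations of the particles which preserve shapes and charges.
\end{definition}

\begin{theorem}\label{thm:main}
Let $m,n$ be coprime positive integers, and let the couplings be generic.
Then $\M(1,1,m,n)$ is finite, and it has at most $B(m,n)$ points. Moreover,
\begin{equation}\label{eq:growth}
B(m,n)\le2\cdot17^{m+n}\qquad\text{and}\qquad B(m,n)\le2\cdot32^m\,11^n.
\end{equation}
\end{theorem}

\begin{proof}
There are finitely many types, so Lemma~\ref{lem:finite} shows that there
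are finitely many equilibria. By Corollary~\ref{cor:inject}, $\M(1,1,m,n)$
is finite. For one sufficiently small $\eps\ne0$,
Proposition~\ref{prop:split} sends distinct unnumbered equilibria to
distinct unnumbered $\eps$-equilibria of split type. The group
$\mathrm{Aut}$ acts freely on the $\eps$-equilibria of each type. The bound
$B(m,n)$ therefore follows from Proposition~\ref{prop:bezout}.

To prove \eqref{eq:growth}, let
\[
D(x)=x+\sum_{k,l\ge2}x^{kl}
\]
be the generating series of the shapes allowed in a split type. Since
$\binom{2r}s\le4^r$, we have for $x,y>0$
\begin{align*}
B(m,n)\,x^my^n&\le\sum_{r\ge1}\frac{8^r}{2r}\big(D(x)+D(y)\big)^r\\
&=-\tfrac12\log\big(1-8D(x)-8D(y)\big),
\end{align*}
provided that the series converges. We have $kl\ge2k+2l-4$ for $k,l\ge2$,
and so $D(x)\le x+2x^4$ for $x\le\frac1{11}$. Take $(x,y)$ to be
$(\frac1{17},\frac1{17})$ or $(\frac1{32},\frac1{11})$. In both cases
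$8D(x)+8D(y)<0.98$, so the right hand side is less than $\frac12\log50<2$.
\end{proof}

\subsection{Comparison with the prediction}

\begin{corollary}\label{cor:false}
Conjecture~\ref{conj} is false. More precisely, for generic couplings:
\begin{enumerate}
\item $\chi(\M(1,1,4,5))\le174\,431\,648$, whereas $d(20)=200\,843\,376$.
\item If $m\le n\le3m$ are coprime, then
\[
\chi(\M(1,1,m,n))\le2\exp\left(0.98\cdot2\pi\sqrt{mn}\right).
\]
This is less than $d(mn)^{0.99}$ for all sufficiently large $m$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The only thick shape which can occur is $(2,2)$. So there are four
split types, and each has $s=r$. They contribute to $B(4,5)$ as follows.
\[
\begin{array}{l|c|c|r}
\text{charges of the thick particles}&r&|\mathrm{Aut}|&\text{contribution}\\
\hline
\text{none}&9&4!\,5!&174\,254\,080\\
(4,0)&6&5!&29\,568\\
(0,4)&6&4!&147\,840\\
(4,0),\ (0,4)&3&1&160
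\end{array}
\]
The total is $174\,431\,648$. On the other hand, \eqref{eq:d} gives
\begin{align*}
d(20)&=2\big(p_6(20)+p_6(18)+p_6(14)+p_6(8)+p_6(0)\big)\\
&=2\,(76\,413\,078+22\,395\,359+1\,597\,725+15\,525+1)\\
&=200\,843\,376.
\end{align*}

(2) By \eqref{eq:growth}, it suffices to show that
\[
m\log32+n\log11\le0.98\cdot2\pi\sqrt{mn}.
\]
The left hand side is linear in $n$ and the right hand side is concave, so
we only need to check $n=m$ and $n=3m$. For these we have
\[
\log352<5.87<0.98\cdot2\pi,\qquad
\log42592<10.66<0.98\cdot2\pi\sqrt3.
\]
Finally, $2p_6(k)\le d(k)\le2(k+1)p_6(k)$, and $\log p_6(k)\sim2\pi\sqrt k$
by the Hardy--Ramanujan asymptotics for the partition function. Hence
$\log d(mn)\sim2\pi\sqrt{mn}$.
\end{proof}

\begin{remark}
For $n=m+1$ the first bound in \eqref{eq:growth} is the better one. It
gives
\[
\limsup_{m\to\infty}\frac{\log\chi(\M(1,1,m,m+1))}{\log d(m(m+1))}
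\le\frac{\log17}{\pi}<0.91.
\]
\end{remark}

\begin{remark}
The bound is not sharp in general. For example $B(1,2)=80$, while there are
$56$ vacua \cite{CGMS2}. We do not know the smallest counterexample. Our
bound does not decide the case $(1,1,2,3)$, where $B(2,3)=8064$ and
$d(6)=5616$. It also says nothing about charges with $N_1,\dots,N_4$ all
greater than one.
\end{remark}

\subsection{Relationship to the count on a torus}

Corollary~\ref{cor:false} concerns the quiver, and does not contradict
U-duality of the string theory. The same Jacobi form appears in the
Donaldson--Thomas theory of abelian threefolds \cite{BOPY}, where the
moduli spaces are compact. The cubic potential describes only small
fluctuations of the four stacks of branes. It is pointed out in
\cite[\S4]{CGMS1} that solutions whose fields have the size of the string
scale had not been excluded, although they were considered unlikely. If the
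duality holds and the index is a count of isolated vacua, then our result
shows that for the charges of Corollary~\ref{cor:false}(2), the vacua of
the quiver are an exponentially small fraction of the total.

\appendix
\section{Splitting thin particles}\label{app:split}

In this appendix we prove Proposition~\ref{prop:split}. The idea is to
replace each thin particle by the roots of a polynomial, and to write the
equilibrium conditions as holomorphic equations in its coefficients.

Fix an equilibrium with $r$ particles. Around each thin particle $z_j$
choose a small closed disc $\Delta_j$. We take the discs to be disjoint,
and to contain no other particles and no zeros of $Q$. We introduce the
following parameters:
\begin{itemize}
\item for each thin particle, a monic polynomial $\tau_j$ of degree
$k_jl_j$, close to $(z-z_j)^{k_jl_j}$;
\item for each thick particle, its position, close to the given one;
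\item a monic polynomial $P$ of degree $s$, close to $\prod_h(z-w_h)$.
\end{itemize}
Let $\hat r$ be the sum of $\sum\deg\tau_j$ and the number of thick
particles. Then there are $\hat r+s$ parameters. We refer to their original
values as the \emph{base point}.

Define $t$ and $\wt t$ by replacing the term $k_jl_j/(z-z_j)$ of each thin
particle with $\tau_j'/\tau_j$, and define $Q$ by \eqref{eq:FG}. Near the
base point there is a factorization
\[
Q\prod_{\text{thin}}\tau_j^2\prod_{\text{thick}}(z-z_j)^2
=c\,Q_0\prod_{\text{thin}}\pi_j
\]
into monic polynomials which depend holomorphically on the parameters. Here
$\pi_j$ has degree $2\deg\tau_j-2$ and all its roots lie in $\Delta_j$,
while $Q_0$ has degree $2r$ and no roots in the discs. Put
\[
F=P\prod_{\text{thick}}(z-z_j)^{-s_j}\prod_{l_j=1}\frac1{\tau_j}
\prod_{k_j=1<l_j}\frac{\pi_j}{\tau_j},\qquad G=\frac QF.
\]
At the base point this is the given factorization. On $\Delta_j$, the
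function $\tau_jF$ is a holomorphic unit if $l_j=1$, and $\tau_jG$ is a
holomorphic unit otherwise.

We first impose the following conditions.
\begin{enumerate}
\item[(a)] $P$ divides $Q_0$. This is $s$ equations.
\item[(b)] The coefficient of $z^{-2}$ in $t+\wt t$ at infinity vanishes.
This is one equation.
\end{enumerate}
Under these conditions $(t,\wt t,F)$ is a configuration. A root of $\tau_j$
of multiplicity $i$ is a particle of shape $(i,1)$ or $(1,i)$.

\begin{lemma}\label{lem:e}
There is a holomorphic function $e_j$ on $\Delta_j$, depending
holomorphically on the parameters, such that $\omega$ and
$e_j\tau_j'/\tau_j$ have the same residues in $\Delta_j$.
\end{lemma}

\begin{proof}
Write $\tau=\tau_j$, and let $\equiv$ denote equality of all residues in
$\Delta_j$. On the disc we have $Q=Q_1-\rho\,(\tau'/\tau)'$, where $Q_1$ is
holomorphic and $\rho=\rho_j/(k_jl_j)$. Suppose that $F=H/\tau$ for a unit
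$H$. Then
\[
FG'\equiv-Q\frac{F'}F=Q\Big(\frac{\tau'}\tau-\frac{H'}H\Big)
\equiv\Big(Q_1-\rho\Big(\frac{H'}H\Big)'\Big)\frac{\tau'}\tau.
\]
The last step is integration by parts, together with the fact that
$(\tau'/\tau)'(\tau'/\tau)$ is a derivative. If instead $G=H/\tau$, we
apply the same calculation to $FG'=QG'/G$. On $\Delta_j$, one of $t,\wt t$
is holomorphic, and the other differs from $\tau'/\tau$ by a holomorphic
function. Since $t\wt t'\equiv-t'\wt t$, the remaining terms of $\omega$
have the required form as well.
\end{proof}

Thus the force on a root $\zeta$ of $\tau_j$ of multiplicity $i$ is
$i\,e_j(\zeta)$. Let $\hat z_1,\dots,\hat z_{\hat r}$ be the positions of
the thick particles and the roots of the $\tau_j$, listed with
multiplicity. For a thin particle put
$h_j(z)=\sum_{\hat z_i\notin\Delta_j}(z-\hat z_i)^{-1}$. We now add a
parameter $\eps$, and impose $\hat r$ further equations.
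\begin{enumerate}
\item[(c)] For each thick particle,
$E_j+\eps\sum_{\hat z_i\ne z_j}(z_j-\hat z_i)^{-1}=0$.
\item[(d)] For each thin particle, $\tau_j$ divides
\[
S_j=(e_j+\eps h_j)\,\tau_j'+\tfrac\eps2\,\tau_j''
\]
on $\Delta_j$. In other words, the $\deg\tau_j$ coefficients of the
Weierstrass remainder vanish.
\end{enumerate}

Given (a), one of these equations is redundant. To see this, note that the
coefficient of $z^{\deg\tau_j-1}$ in the remainder of $S_j$ is the total
residue of $S_j/\tau_j$ in $\Delta_j$. Add up these coefficients and the
left hand sides in (c). The terms without $\eps$ give the sum of all
residues of $\omega$, which is zero because $\omega=O(z^{-2})$ at infinity.
The functions $\tau_j''/\tau_j$ have total residue zero. The remaining
terms cancel by antisymmetry.

So (a)--(d) define an analytic germ $\Sigma$ by $\hat r+s$ equations in
$\hat r+s+1$ variables. It contains the base point with $\eps=0$, and hence
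$\dim\Sigma\ge1$.

For $\eps=0$, condition (d) says that $e_j$ vanishes at every root of
$\tau_j$. Hence the points of $\Sigma$ with $\eps=0$ are equilibria, and
distinct points give distinct equilibria. By Lemma~\ref{lem:finite}, the
base point is isolated among them. It follows that $\Sigma$ is a curve
germ, and that $\eps\colon\Sigma\to(\C,0)$ is finite and surjective. So for
every small $\eps$ there is a solution, and these solutions tend to the
base point as $\eps\to0$.

Finally let $\eps\ne0$. At a root of $\tau_j$ of multiplicity $i\ge2$, the
function $S_j$ would vanish to order exactly $i-2$, which contradicts (d).
Hence each $\tau_j$ has simple roots, and the configuration has split type.
At a simple root $\zeta$ we have
\[
\frac{\tau_j''(\zeta)}{2\tau_j'(\zeta)}
=\sum_{\tau_j(\zeta')=0,\ \zeta'\ne\zeta}\frac1{\zeta-\zeta'},
\]
so (c) and (d) are exactly the equations \eqref{eq:equil}. This proves
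Proposition~\ref{prop:split}.\qed

\begin{thebibliography}{99}

\bibitem{AMM} H.~Airault, H.~P.~McKean and J.~Moser, \emph{Rational and
elliptic solutions of the Korteweg--de Vries equation and a related
many-body problem}, Comm. Pure Appl. Math. \textbf{30} (1977), 95--148.

\bibitem{BOPY} J.~Bryan, G.~Oberdieck, R.~Pandharipande and Q.~Yin,
\emph{Curve counting on abelian surfaces and threefolds}, Algebr. Geom.
\textbf{5} (2018), 398--463.

\bibitem{CGMS1} A.~Chowdhury, R.~S.~Garavuso, S.~Mondal and A.~Sen,
\emph{BPS state counting in $N=8$ supersymmetric string theory for pure
D-brane configurations}, JHEP \textbf{10} (2014), 186; arXiv:1405.0412.

\bibitem{CGMS2} A.~Chowdhury, R.~S.~Garavuso, S.~Mondal and A.~Sen,
\emph{Do all BPS black hole microstates carry zero angular momentum?}, JHEP
\textbf{04} (2016), 082; arXiv:1511.06978.

\bibitem{CM} A.~Chowdhury and S.~Maji, \emph{Counting $\mathcal N=8$ black
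holes as algebraic varieties}, JHEP \textbf{05} (2024), 091.

\bibitem{Fulton} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer,
1998.

\bibitem{KKS} D.~Kazhdan, B.~Kostant and S.~Sternberg, \emph{Hamiltonian
group actions and dynamical systems of Calogero type}, Comm. Pure Appl.
Math. \textbf{31} (1978), 481--507.

\bibitem{MMS} J.~Maldacena, G.~Moore and A.~Strominger, \emph{Counting BPS
black holes in toroidal type II string theory}, arXiv:hep-th/9903163.

\bibitem{MV} E.~Mukhin and A.~Varchenko, \emph{Critical points of master
functions and flag varieties}, Commun. Contemp. Math. \textbf{6} (2004),
111--163.

\bibitem{PS} N.~Proudfoot and D.~Speyer, \emph{A broken circuit ring},
Beitr\"age Algebra Geom. \textbf{47} (2006), 161--166.

\bibitem{Sen} A.~Sen, \emph{U-duality invariant dyon spectrum in type II on
$T^6$}, JHEP \textbf{08} (2008), 037.

\bibitem{SSY} D.~Shih, A.~Strominger and X.~Yin, \emph{Counting dyons in
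$N=8$ string theory}, JHEP \textbf{06} (2006), 037.

\bibitem{Szego} G.~Szeg\H o, \emph{Orthogonal polynomials}, 4th ed., Amer.
Math. Soc., 1975.

\bibitem{Terao} H.~Terao, \emph{Algebras generated by reciprocals of linear
forms}, J. Algebra \textbf{250} (2002), 549--558.

\bibitem{Wilson} G.~Wilson, \emph{Collisions of Calogero--Moser particles
and an adelic Grassmannian}, Invent. Math. \textbf{133} (1998), 1--41.

\end{thebibliography}

\end{document}
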